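\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Enhanced Dissipation via the Maximum Principle]{Enhanced Dissipation from Harris Conditions, via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooperman, Iyer and Son proved that a random incompressible flow whose two point motion satisfies Harris conditions dissipates passive scalars on the time scale $|\ln\kappa|$, and afterwards at an exponential rate independent of the diffusivity~$\kappa$.
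We give a short, self-contained proof of their theorem.
By the maximum principle, the advection diffusion kernel lies between two explicit Gaussians centered on the flow.
These bounds carry both Harris conditions from $\kappa=0$ to $\kappa>0$, once the Lyapunov function is truncated at the scale~$\sqrt\kappa$.
No stochastic flows are used, and the velocity field need only be Lipschitz.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Results}

Let $u$ be a random divergence free velocity field on $\T^d=\R^d/\mathbb Z^d$, resampled independently at each integer time. For $\kappa>0$ consider
\begin{equation}\label{e:ad}
  \partial_t\rho+u\cdot\nabla\rho-\kappa\Delta\rho=0\,,\qquad \rho(\cdot,0)=\rho_0\,,
\end{equation}
and write $\bar\rho=\int_{\T^d}\rho_0\,dx$. The energy inequality gives
\begin{equation}\label{e:energy}
  \|\rho(\cdot,t)-\bar\rho\|_{L^2}\le e^{-4\pi^2\kappa t}\|\rho_0-\bar\rho\|_{L^2}\,,
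\end{equation}
at a rate that degenerates as $\kappa\to0$.
Theorem~1.1 of Cooperman, Iyer and Son~\cite{CIS} provides a rate that does not, under hypotheses that involve only the flow of~$u$.
The purpose of this paper is to give a simpler proof of that result, which reads as follows.

\begin{theorem}\label{t:main}
Let $u$ satisfy Assumptions~\ref{a:lip}--\ref{a:sub}, below, and let $\alpha>0$ and $q\in(0,\infty)$.
There are deterministic constants $\gamma>0$ and $\bar D_q<\infty$ with the following property.
For each $\kappa>0$ there is a random variable $D_\kappa$ with $\E D_\kappa^q\le\bar D_q$ such that
\begin{equation}\label{e:main}
  \|\rho(\cdot,t)-\bar\rho\|_{L^\infty}\le\frac{D_\kappa}{\kappa^{\frac d2+\alpha}}\,e^{-\gamma t}\,\|\rho_0-\bar\rho\|_{L^1}
\end{equation}
for all $\rho_0\in L^1(\T^d)$ and all $t\ge1$.
\end{theorem}

\begin{remark}
The range of $t$ is left implicit in \cite[Theorem~1.1]{CIS}.
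Some restriction is necessary, since letting $t\to0$ in~\eqref{e:main} would bound the $L^\infty$ norm of $\rho_0-\bar\rho$ by its $L^1$ norm.
For $t<1$ and $\kappa\le1$, the bound~\eqref{e:smoothing} below gives~\eqref{e:main} with $Ct^{-d/2}$ in place of $D_\kappa$.
\end{remark}

\begin{remark}
Our assumptions follow from those of~\cite{CIS} (see Remark~\ref{r:compare}).
As explained there, the results of~\cite{BCZG} verify them for the randomly shifted alternating shears of Pierrehumbert~\cite{Pie}.
So Theorem~\ref{t:main} covers that example, once time is rescaled so that a pair of shears takes one unit.
\end{remark}

The same proof yields the probabilistic form of the result.
For a fixed realization of~$u$, let $k_{0,t}(x,\cdot)$ be the transition density of $dX_t=u(X_t,t)\,dt+\sqrt{2\kappa}\,dW_t$.
(The drift is written as $-u$ in~\cite{CIS}. We use the sign that gives the flow of $u$ when $\kappa=0$.) Set
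\begin{equation}\label{e:defE}
  \cE(t)=\sup_{x,y\in\T^d}|k_{0,t}(x,y)-1|\,,\qquad
  t_{\mathrm{mix}}^\infty(\epsilon)=\inf\{t>0:\cE(t)<\epsilon\}\,.
\end{equation}

\begin{theorem}\label{t:mix}
With the assumptions and notation of Theorem~\ref{t:main}, for all $\epsilon>0$,
\[
  t_{\mathrm{mix}}^\infty(\epsilon)\le\max\Bigl\{1,\ \frac1\gamma\ln\Bigl(\frac{D_\kappa}{\epsilon\,\kappa^{\frac d2+\alpha}}\Bigr)\Bigr\}\,.
\]
\end{theorem}

\subsection{Motivation and Literature Review}

Stirring creates small scales, and diffusion removes them.
For steady flows, those that enhance dissipation in this way were characterized in~\cite{CKRZ}.
For exponentially mixing Lipschitz flows, the general results of~\cite{FI,CZDE} bound the dissipation time by $O(|\ln\kappa|^2)$.
The optimal time scale $|\ln\kappa|$, together with a $\kappa$-independent rate, was obtained in~\cite{BBPS} for stochastic Navier--Stokes flows.
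That work builds on a principle from~\cite{DKK}: geometric ergodicity of the two point motion implies almost sure exponential mixing.
For i.i.d.\ flows without diffusion, this principle was developed into a general framework in~\cite{BCZG}.

The closest work is~\cite{CIS}, whose results and strategy have since been used for other flows~\cite{DN,LS,Mel}.
It follows two particles driven by the \emph{same} Brownian motion.
The Lyapunov function is shown to survive the noise by second order estimates on the stochastic flow.
The small set is shown to survive by a degree argument and the theory of $T$-chains.
A quantitative Harris theorem, a Borel--Cantelli argument over Fourier modes, and parabolic smoothing in Sobolev spaces then lead to~\eqref{e:main}.
More recently, Agresti, Cooperman and Flynn~\cite{ACF} deduced enhanced dissipation by perturbing a different inviscid property, namely exponential decay in expectation of the $H^{-\delta}$ norm without loss of derivatives.
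That property is not among the Harris conditions, and establishing it is a separate task~\cite{BFPS}.

We instead follow two particles driven by \emph{independent} Brownian motions.
This is the chain that governs the correlation $\E[\rho(x,t)\rho(y,t)]$, as is familiar from Kraichnan's model~\cite{Kra}.
Its kernel is the average of a product of two fundamental solutions of~\eqref{e:ad}, so the maximum principle applies to it.
The proof then rests on three observations.
\begin{enumerate}
\item The diffusive kernel dominates a fixed multiple of the inviscid kernel followed by heat flow. Any minorization at $\kappa=0$ therefore passes to $\kappa>0$, with no perturbation argument.
\item Independent noises do disturb the Lyapunov function, but only for particles within $O(\sqrt\kappa)$ of each other, which is the Batchelor scale~\cite{Bat}. We truncate the function there. Where it is truncated it is at its maximum, so diffusion can only lower it.
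\item A first moment bound that loses any fixed power of $\kappa$ suffices. Interpolating it with the deterministic bound $\cE(t)\le C\kappa^{-d/2}$ gives all moments and the exponent $\frac d2+\alpha$.
\end{enumerate}

The individual tools are classical.
Two sided Gaussian bounds go back to Aronson~\cite{Aro}, and versions centered on the flow are proved in much greater generality in~\cite{DM,MPZ}. The case we need is a short barrier computation.
The weighted norm in Section~\ref{s:contraction} comes from Hairer and Mattingly's proof of Harris's theorem~\cite{HM}.
The argument at $\kappa=0$ in Section~\ref{s:inviscid} is standard~\cite{MT,BCZG}.
We prove each of these in the form needed, and otherwise use only textbook facts about ordinary differential equations and linear parabolic equations.
To our knowledge, what is new is the way they are combined.
We do not recover the intermediate results of~\cite{CIS} on mixing by individual realizations of the stochastic flow, which are not needed here.

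\subsection*{Plan of this paper}
Section~\ref{s:setup} fixes notation and lists the assumptions.
Section~\ref{s:proof} states three lemmas and deduces both theorems from them.
The lemmas are proved in Sections~\ref{s:gauss}--\ref{s:inviscid}.

\section{Notation and Preliminaries}\label{s:setup}

\subsection{Notation and setup}

Let $\omega_0,\omega_1,\dots$ be i.i.d.\ random variables with values in a Riemannian manifold $\mathscr M$, and let $\mathscr U\colon\mathscr M\times\T^d\times[0,1]\to\R^d$ be measurable.
The velocity field is $u(x,t)=\mathscr U(\omega_n,x,t-n)$ for $t\in[n,n+1)$.

\begin{assumption}\label{a:lip}
There is $L>0$ such that each field $\mathscr U(\xi,\cdot,\cdot)$ is bounded, divergence free, piecewise continuous in time, and $L$-Lipschitz in space.
\end{assumption}

The flow $\Phi_t$, defined by $\partial_t\Phi_t=u(\Phi_t,t)$ and $\Phi_0=\mathrm{Id}$, preserves Lebesgue measure. By Gr\"onwall's inequality, $\Phi_t$ and $\Phi_t^{-1}$ are $e^{Lt}$-Lipschitz.

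Let $k_{s,t}$ be the fundamental solution of~\eqref{e:ad}, so that $\rho(y,t)=\int\rho(x,s)k_{s,t}(x,y)\,dx$ for $s<t$.
It is continuous and nonnegative, depends only on the restriction of $u$ to $[s,t)$, and satisfies the Chapman--Kolmogorov equation.
Since $\nabla\cdot u=0$,
\begin{equation}\label{e:doubly}
  \int_{\T^d}k_{s,t}(x,y)\,dx=\int_{\T^d}k_{s,t}(x,y)\,dy=1\,.
\end{equation}
In particular, the function $\cE$ in~\eqref{e:defE} is nonincreasing.

We write $g_a(v)=(4\pi a)^{-d/2}e^{-|v|^2/(4a)}$ for the heat kernel on $\R^d$, and $G_a$ for its periodization.
The total variation norm of a signed measure is $\|\mu\|_{\TV}=\int d|\mu|$.
Constants denoted by $C$ are deterministic and independent of $\kappa$, and may change from line to line.

\subsection{Two point chains}

Let $\cZ=\T^d\times\T^d$. For $z=(x,y)\in\cZ$ put $\ell(z)=\dist(x,y)$, and let $\cZ_0=\{\ell>0\}$.
With $z'=(x',y')$, define Markov kernels on $\cZ$ by
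\begin{align*}
  P^n(z,\cdot)&=\text{the law of }(\Phi_n(x),\Phi_n(y))\,,\\
  Q_\kappa^n(z,dz')&=\E\bigl[k_{0,n}(x,x')\,k_{0,n}(y,y')\bigr]\,dx'\,dy'\,.
\end{align*}
Because the $\omega_n$ are i.i.d., these are the $n$-th powers of $P=P^1$ and $Q_\kappa=Q_\kappa^1$.
Kernels act on functions by $Pf(z)=\int f(z')P(z,dz')$, and on measures by $\mu P=\int P(z,\cdot)\,\mu(dz)$.
The set $\cZ_0$ is invariant under $P$.

\subsection{Harris Conditions}

The remaining assumptions concern the inviscid chain $P$ on $\cZ_0$. The terminology is that of~\cite{BCZG}.

\begin{assumption}\label{a:irr}
The chain is topologically irreducible: for each $z\in\cZ_0$ and each nonempty open $U\subset\cZ_0$, we have $P^j(z,U)>0$ for some $j\ge1$.
It is also strongly aperiodic: there is $z_0\in\cZ_0$ with $P(z_0,U)>0$ for every open $U\ni z_0$.
\end{assumption}

\begin{assumption}\label{a:lyap}
There are a measurable $V_0\colon\cZ_0\to[1,\infty)$ and constants $p,\tilde\gamma\in(0,1)$, $s_*\in(0,\frac12)$, $C_*\ge1$ such that
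\[
  PV_0\le\tilde\gamma V_0\quad\text{and}\quad C_*^{-1}\ell^{-p}\le V_0\le C_*\ell^{-p}\qquad\text{on }\{0<\ell<s_*\}\,.
\]
\end{assumption}

Let $\mathscr X_n(\xi,z)$ be the value of $(\Phi_n(x),\Phi_n(y))$ when $(\omega_0,\dots,\omega_{n-1})=\xi\in\mathscr M^n$.

\begin{assumption}\label{a:sub}
There are $n_*\ge1$ and $(\xi_*,z_*)\in\mathscr M^{n_*}\times\cZ_0$ such that:
\begin{enumerate}
\item near $\xi_*$, the law of $(\omega_0,\dots,\omega_{n_*-1})$ has a density bounded away from zero;
\item $\mathscr X_{n_*}$ is $C^1$ near $(\xi_*,z_*)$, and $\mathscr X_{n_*}(\cdot,z_*)$ is a submersion at $\xi_*$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{r:compare}
In~\cite{CIS} the map $\mathscr U$ is $C^2$ and is uniformly bounded in $C^2(\T^d)$. This gives Assumption~\ref{a:lip} and the $C^1$ regularity in Assumption~\ref{a:sub}.
The Lyapunov function there equals $\ell^{-p}\psi$ near the diagonal, with $\psi$ continuous and positive on the compact unit sphere bundle. This gives the two sided bound in Assumption~\ref{a:lyap}.
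The other conditions above are assumed there as well, independence of the $\omega_n$ being implicit in the Markov property.
We use Assumption~\ref{a:sub} only to obtain the open small set~\eqref{e:small}, so it may be replaced by the existence of such a set.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Assumptions~\ref{a:lip}--\ref{a:sub} are in force from now on, and $V=\ell^{-p}$, with $V=\infty$ on the diagonal.
The first lemma puts the assumptions in a convenient form. It does not involve diffusion.

\begin{lemma}\label{l:inviscid}
There are $b\ge1$, $N\in\N$, $\theta\in(0,1]$ and a probability measure $\nu$ such that
\begin{alignat}{2}
  P^NV&\le\tfrac18V+b &\qquad&\text{on }\cZ_0\,,\label{e:drift}\\
  P^N(z,\cdot)&\ge\theta\nu &&\text{for all } z\in K:=\{V\le32b\}\,.\label{e:minor}
\end{alignat}
\end{lemma}

The second lemma is deterministic, and is our only link between $\kappa=0$ and $\kappa>0$.

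\begin{lemma}\label{l:gauss}
Let $a_\pm(t)=\pm(e^{\pm2Lt}-1)/(2L)$. For all $\kappa,t>0$ and $x,y\in\T^d$,
\begin{equation}\label{e:gauss}
  e^{-dLt}\,G_{\kappa a_-(t)}\bigl(y-\Phi_t(x)\bigr)\le k_{0,t}(x,y)\le e^{dLt}\,G_{\kappa a_+(t)}\bigl(y-\Phi_t(x)\bigr)\,.
\end{equation}
\end{lemma}

The lemma applies from any initial time, and $a_+(t)\ge t$. Hence
\begin{equation}\label{e:smoothing}
  k_{s,s+t}\le C\bigl(1+(\kappa t)^{-d/2}\bigr)\qquad\text{for } s\ge0,\ 0<t\le1\,.
\end{equation}
Together, these two lemmas will give a $\kappa$-independent rate for the diffusive chain.

\begin{lemma}\label{l:contraction}
There are $\kappa_0,\lambda\in(0,1)$ such that for all $\kappa\le\kappa_0$, all $n\in\N$, and all finite signed measures $\mu$ on $\cZ$ with $\mu(\cZ)=0$,
\[
  \|\mu Q_\kappa^{nN}\|_{\TV}\le C\kappa^{-1/2}\lambda^n\|\mu\|_{\TV}\,.
\]
\end{lemma}

We first show how the theorems follow.

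\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:mix}]
By Jensen's inequality we may take $q\ge1$. For a constant $\gamma>0$ chosen below, define
\[
  D_\kappa=\kappa^{\frac d2+\alpha}\sup_{n\ge1}e^{\gamma(n+1)}\cE(n)\,.
\]
As $\cE$ is nonincreasing, $\cE(t)\le D_\kappa\kappa^{-d/2-\alpha}e^{-\gamma t}$ for all $t\ge1$.
This gives the bound in Theorem~\ref{t:mix}. It also gives~\eqref{e:main}, because
\[
  \rho(y,t)-\bar\rho=\int\bigl(\rho_0(x)-\bar\rho\bigr)\bigl(k_{0,t}(x,y)-1\bigr)\,dx\,.
\]
So we only have to bound $\E D_\kappa^q$. In Steps 1 and 2 we assume $\kappa\le\kappa_0$.

\smallskip\noindent\emph{Step 1: A first moment bound.}
Fix $x\in\T^d$ and $n\ge1$. Let $h=k_{0,nN}(x,\cdot)-1$ and $\mu=(\delta_x-\Leb)\otimes(\delta_x-\Leb)$.
Then $\mu(\cZ)=0$ and $\|\mu\|_{\TV}\le4$, and by~\eqref{e:doubly} the measure $\mu Q_\kappa^{nN}$ has density $\E[h(w)h(w')]$.
The kernel $k'=k_{nN,nN+1}$ is independent of $h$ and is bounded by $C\kappa^{-d/2}$.
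Lemma~\ref{l:contraction} therefore gives, for every $y$,
\begin{align*}
  \E\bigl(k_{0,nN+1}(x,y)-1\bigr)^2
  &=\iint\E[h(w)h(w')]\;\E[k'(w,y)k'(w',y)]\,dw\,dw'\\
  &\le C\kappa^{-d-\frac12}\lambda^n\,.
\end{align*}
To pass to the supremum over $x$ and $y$, we spend one more unit of time at each end.
The Chapman--Kolmogorov equation, \eqref{e:doubly} and~\eqref{e:smoothing} give
\[
  \cE(nN+3)\le C\kappa^{-d}\iint|k_{1,nN+2}(x,y)-1|\,dx\,dy\,.
\]
Since $k_{1,nN+2}$ has the same law as $k_{0,nN+1}$, we obtain $\E\,\cE(nN+3)\le C\kappa^{-2d}\lambda^{n/2}$.
Put $\beta=|\ln\lambda|/(2N)$. By monotonicity of $\cE$ and~\eqref{e:smoothing}, for all $n\ge1$ we have
\begin{equation}\label{e:two}
  \cE(n)\le C_0\kappa^{-d/2}\qquad\text{and}\qquad\E\,\cE(n)\le C\kappa^{-2d}e^{-\beta n}\,,
\end{equation}
where $C_0$ is deterministic and independent of $\kappa$.

\smallskip\noindent\emph{Step 2: Interpolation.}
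Choose
\[
  \sigma=\min\Bigl\{1,\frac{\alpha q}{2d}\Bigr\}\,,\qquad\gamma=\min\Bigl\{\frac{\sigma\beta}{2q},\ \pi^2\kappa_0\Bigr\}\,.
\]
The variables $Y_n=\kappa^{d/2}\cE(n)/C_0$ lie in $[0,1]$, and $\sigma\le1\le q$. By~\eqref{e:two} and Jensen's inequality,
\[
  \E Y_n^q\le\E Y_n^\sigma\le(\E Y_n)^\sigma\le C\kappa^{-\alpha q}e^{-\sigma\beta n}\,.
\]
Bounding the supremum in $D_\kappa^q$ by a sum, we find
\[
  \E D_\kappa^q\le C\kappa^{\alpha q}\sum_{n\ge1}e^{\gamma qn}\,\E Y_n^q\le C\sum_{n\ge1}e^{-\sigma\beta n/2}\,,
\]
which is finite and independent of $\kappa$.

\smallskip\noindent\emph{Step 3: Large diffusivity.}
If $\kappa>\kappa_0$, use~\eqref{e:smoothing} on $[0,\frac14]$ and on $[n-\frac14,n]$, and~\eqref{e:energy} in between.
This gives $\cE(n)\le Ce^{-2\pi^2\kappa n}\le Ce^{-\pi^2\kappa}e^{-\gamma n}$ for $n\ge1$, and so $D_\kappa\le C$.
\end{proof}

\section{Gaussian bounds along the flow (Lemma~\ref{l:gauss})}\label{s:gauss}

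Seen from a moving trajectory, the velocity at displacement $v$ has size at most $L|v|$. A Gaussian can absorb such a drift by adjusting its variance.

\begin{proof}[Proof of Lemma~\ref{l:gauss}]
Lift $u$ and $\Phi$ to $\R^d$ and fix $x$. Write $a=\kappa a_\pm(t)$, so that $a'=\kappa\pm2La$, and set
\[
  \varphi_\pm(y,t)=e^{\pm dLt}g_a(v)\,,\qquad v=y-\Phi_t(x)\,.
\]
Recall that $\nabla g_a=-\frac v{2a}g_a$ and $\partial_ag_a=\Delta g_a=\bigl(\frac{|v|^2}{4a^2}-\frac d{2a}\bigr)g_a$.
With $\tilde u=u(y,t)-u(\Phi_t(x),t)$, we compute
\begin{align*}
  (\partial_t+u\cdot\nabla-\kappa\Delta)\varphi_\pm
  &=\pm dL\,\varphi_\pm\pm2La\,\Delta\varphi_\pm+\tilde u\cdot\nabla\varphi_\pm\\
  &=\frac{\pm L|v|^2-\tilde u\cdot v}{2a}\,\varphi_\pm\,.
\end{align*}
Since $|\tilde u|\le L|v|$, the function $\varphi_+$ is a supersolution of~\eqref{e:ad} and $\varphi_-$ is a subsolution.
These properties persist when we periodize in $y$ and integrate in $x$ against a continuous $\rho_0\ge0$.
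As $\Phi_t$ preserves measure, the resulting functions are
\[
  \rho_\pm(\cdot,t)=e^{\pm dLt}\,G_{\kappa a_\pm(t)}*(\rho_0\circ\Phi_t^{-1})\,,
\]
and both converge uniformly to $\rho_0$ as $t\to0$.
The maximum principle on $\T^d$ gives $\rho_-\le\rho\le\rho_+$. Since $\rho_0\ge0$ is arbitrary, \eqref{e:gauss} follows.
\end{proof}

\section{A $\kappa$-independent contraction (Lemma~\ref{l:contraction})}\label{s:contraction}

In this section we write $Q=Q_\kappa^N$ and $c=e^{-2dLN}$.
Let $H$ be the Markov kernel on $\cZ$ that convolves each of the two coordinates with $G_{\kappa a_-(N)}$.
Multiplying two copies of the lower bound in~\eqref{e:gauss} and taking expectations gives
\begin{equation}\label{e:dominate}
  Q\ge c\,P^NH\,.
\end{equation}
This will supply the minorization. For the drift condition we use the truncated function
\[
  V_r=\min\{V,r^{-p}\}=\max\{\ell,r\}^{-p}\,,
\]
which is bounded on all of $\cZ$.

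\begin{lemma}\label{l:trunc}
There are $R>0$ and $\eta\in(0,1)$, independent of $\kappa$, such that if $r=R\sqrt\kappa\le\frac1{12}$, then
\begin{equation}\label{e:trunc}
  QV_r\le2P^NV_r\qquad\text{and}\qquad QV_r\le(1-\eta)\,r^{-p}\qquad\text{on }\cZ\,.
\end{equation}
\end{lemma}

The first bound is useful above the scale $r$, and the second below it. We prove them at the end of the section.

\begin{proof}[Proof of Lemma~\ref{l:contraction}]
Choose $\kappa_0\in(0,1)$ so that $r=R\sqrt\kappa$ satisfies $r\le\frac1{12}$ and $\eta r^{-p}\ge16b$ whenever $\kappa\le\kappa_0$.
Let $\delta=c\theta$ and $A=4b/\delta$, and define
\[
  \|\mu\|_*=\int(A+V_r)\,d|\mu|\,.
\]

By~\eqref{e:minor} and~\eqref{e:dominate}, $Q(z,\cdot)\ge\delta\,\nu H$ for $z\in K$.
So the signed measure $Q(z,\cdot)-\delta\,\nu H$ has total variation $1-\delta$ if $z\in K$, and at most $1+\delta$ otherwise.
If $\mu(\cZ)=0$, then $\mu Q=\int(Q(z,\cdot)-\delta\,\nu H)\,\mu(dz)$, and hence
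\[
  \|\mu Q\|_{\TV}\le\int(1-\delta+2\delta\one_{K^c})\,d|\mu|\,.
\]
Also $\int V_r\,d|\mu Q|\le\int QV_r\,d|\mu|$. As $A\delta=4b$, these two bounds give
\begin{equation}\label{e:bracket}
  \|\mu Q\|_*\le\int\bigl(A-4b+8b\one_{K^c}+QV_r\bigr)\,d|\mu|\,.
\end{equation}
We estimate the integrand in two regions.

Where $\ell\ge r$ we have $V_r=V$, and so $8b\one_{K^c}\le\frac14V_r$ by the definition of $K$.
By~\eqref{e:trunc} and~\eqref{e:drift}, $QV_r\le2P^NV\le\frac14V_r+2b$.
The integrand is therefore at most $A-2b+\frac12V_r$.

Where $\ell<r$ we have $V_r=r^{-p}$, and so $8b\le\frac\eta2V_r$ by the choice of $\kappa_0$.
By~\eqref{e:trunc}, $QV_r\le(1-\eta)V_r$.
The integrand is therefore at most $A-4b+(1-\frac\eta2)V_r$.

Since $A-2b=(1-\frac\delta2)A$, in both regions the integrand is at most $\lambda(A+V_r)$, where
\[
  \lambda=1-\tfrac12\min\{\delta,\eta\}
\]
is independent of $\kappa$. Thus $\|\mu Q\|_*\le\lambda\|\mu\|_*$.
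The measure $\mu Q$ again has total mass zero, so we may iterate to get
\[
  A\|\mu Q^n\|_{\TV}\le\lambda^n\|\mu\|_*\le\lambda^n(A+r^{-p})\|\mu\|_{\TV}\,.
\]
Finally $r^{-p}\le r^{-1}=R^{-1}\kappa^{-1/2}$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:trunc}]
Take $R=2e^{dLN}\sqrt{2d\,a_+(N)}$. The upper bound in~\eqref{e:gauss} shows that
\begin{equation}\label{e:moment}
  \int\dist\bigl(x',\Phi_N(x)\bigr)\,k_{0,N}(x,x')\,dx'\le e^{dLN}\sqrt{2d\kappa\,a_+(N)}=\frac r2\,.
\end{equation}
Fix $z=(x,y)$ and let $w=(\Phi_N(x),\Phi_N(y))$.
For $z'=(x',y')$, put $s=\dist(x',\Phi_N(x))+\dist(y',\Phi_N(y))$.
The triangle inequality gives $\ell(w)\le\ell(z')+s$, so that $\max\{\ell(w),r\}\le(1+s/r)\max\{\ell(z'),r\}$.
As $p\le1$, this implies
\[
  V_r(z')\le(1+s/r)\,V_r(w)\,.
\]
Integrate against the probability density $k_{0,N}(x,x')k_{0,N}(y,y')$.
By~\eqref{e:moment} the right side integrates to at most $2V_r(w)$, and taking expectations gives the first bound in~\eqref{e:trunc}.

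For the second, fix any $w=(x,y)\in\cZ$.
Under $H(w,\cdot)$ the difference of the two coordinates has the law of $x-y+\sqrt\kappa\,\zeta$ modulo $\mathbb Z^d$. Here $\zeta$ is a centered Gaussian with covariance $4a_-(N)I$, which does not depend on $\kappa$.
Suppose $2R\le|\zeta|\le3R$. Since $6r\le\frac12$, the two points $x-y\pm\sqrt\kappa\,\zeta$ are at least $4r$ apart on the torus, so one of them is at least $2r$ from the origin.
By the symmetry of $\zeta$,
\[
  H(w,\{\ell\ge2r\})\ge\eta_0:=\tfrac12\P(2R\le|\zeta|\le3R)>0\,.
\]
Hence $Q(z,\{\ell\ge2r\})\ge c\eta_0$ for every $z$, by~\eqref{e:dominate}.
Now $V_r\le r^{-p}$ everywhere, and $V_r\le2^{-p}r^{-p}$ on $\{\ell\ge2r\}$.
So the second bound holds with $\eta=c\eta_0(1-2^{-p})$.
\end{proof}

\section{The Harris conditions without diffusion (Lemma~\ref{l:inviscid})}\label{s:inviscid}

We show that, for a suitable $b$, both~\eqref{e:drift} and~\eqref{e:minor} hold for all large $N$.

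\begin{proof}[Proof of Lemma~\ref{l:inviscid}]
\emph{Step 1: The drift condition.}
Let $V_1=V_0\one_{\{\ell<s_*\}}$, so that $V_1\le C_*V$ and $V\le C_*V_1+s_*^{-p}$.
On $\{0<\ell<s_*\}$ we have $PV_1\le PV_0\le\tilde\gamma V_1$.
On $\{\ell\ge s_*\}$ the Lipschitz bound on $\Phi_1^{-1}$ gives $PV_1\le b_0:=C_*(e^{-L}s_*)^{-p}$.
Iterating $PV_1\le\tilde\gamma V_1+b_0$ yields
\[
  P^NV\le C_*^2\tilde\gamma^NV+b\,,\qquad b:=\frac{C_*b_0}{1-\tilde\gamma}+s_*^{-p}\,.
\]
This proves~\eqref{e:drift} for all large $N$. The set $K=\{V\le32b\}$ is now fixed, and is a compact subset of $\cZ_0$.

\smallskip\noindent\emph{Step 2: An open small set.}
Choose coordinates $\xi=(\xi',\xi'')$ near $\xi_*$, with $\xi'\in\R^{2d}$, such that $\partial_{\xi'}\mathscr X_{n_*}(\xi_*,z_*)$ is invertible.
By the inverse function theorem, the map $(\xi,z)\mapsto(\mathscr X_{n_*}(\xi,z),\xi'',z)$ is a diffeomorphism from a neighborhood of $(\xi_*,z_*)$ onto a product of open balls $B\times B''\times O$, with $B,O\subset\cZ_0$.
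We take this neighborhood so small that the Jacobian is bounded above on it, and the density of $(\omega_0,\dots,\omega_{n_*-1})$ is bounded below.
Changing variables at fixed $z\in O$ gives $P^{n_*}(z,E)\ge C^{-1}\Leb(E)$ for Borel sets $E\subset B$.
So, with $\nu$ the uniform distribution on $B$, there is $\theta_0>0$ such that
\begin{equation}\label{e:small}
  P^{n_*}(z,\cdot)\ge\theta_0\nu\qquad\text{for all }z\in O\,.
\end{equation}

\smallskip\noindent\emph{Step 3: Reaching $O$ from $K$.}
The flow maps are continuous, so $z\mapsto P^j(z,O)$ is lower semicontinuous by Fatou's lemma.
The sets $U_j=\{z\in\cZ_0:P^j(z,O)>0\}$ are therefore open, and they cover $\cZ_0$ by irreducibility.
Let $I=\{n_*+j:\nu(U_j)>0\}$. By~\eqref{e:small},
\begin{equation}\label{e:shift}
  U_j\subset U_{j+i}\qquad\text{for all } j\ge0,\ i\in I\,.
\end{equation}
In particular, $I$ is closed under addition.

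Take $z_0$ as in Assumption~\ref{a:irr}, and $m$ with $z_0\in U_m$.
Then $P(z_0,U_m)>0$, so the open set $U_m\cap U_{m+1}$ contains $z_0$.
By irreducibility, $\nu P^j(U_m\cap U_{m+1})>0$ for some $j$, and so $\nu(U_{j+m})$ and $\nu(U_{j+m+1})$ are both positive.
Thus $I$ contains two consecutive integers, and hence all large integers.

Finitely many of the $U_j$ cover $K$, so~\eqref{e:shift} shows that $K\subset U_{N-n_*}$ for all large~$N$.
For such $N$, lower semicontinuity gives $\theta_1:=\inf_{z\in K}P^{N-n_*}(z,O)>0$.
Combined with~\eqref{e:small}, this proves~\eqref{e:minor} with $\theta=\theta_0\theta_1$.
\end{proof}

\end{document}
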